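# Inversion of orders and unknown equations for non-commensurate and hyper fractional order chaotic systems from one scalar output

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that one scalar signal can determine a nonlinear Caputo system whose orders, equations, initial state and output function are all unknown. The result holds for almost every order vector, for polynomial and elementary nonlinearities, and from an arbitrarily short observation window. Under explicit non-degeneracy conditions, a non-commensurate system is determined up to relabelling, shifting and scaling its states, and a commensurate system up to an affine change of coordinates. For commensurate polynomial systems of bounded dimension and degree, only finitely many orders in $(0,1]$ are exceptional, and the order $1$ is one of them. The proof rests on the algebraic independence of the Gamma values in the solution. In a model family with $N$ unknowns, $N+1$ random sampling times then give an objective function with no false zero. The conditions are checked for fractional Lorenz, Chen, Lü and hyperchaotic systems.

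## 1. Introduction

Fractional order models are widely used to describe chaos in systems with memory. Before such a model is controlled or synchronized, its orders and parameters must be recovered from data. This process is called inversion.

Gao, Fei, Xu, Deng and Qi [1] treated inversion as the minimization of a trajectory error by differential evolution. They reported success rates of 90–100% on fifteen non-commensurate and hyperchaotic systems. Their method observes every state and assumes that the form of the equations and the initial point are known. They do not prove that a zero of the error is the true system. They close by posing the problem in which the orders and the equations are both unknown [1, Eq. (27)].

Several rigorous results have appeared since. Structural identifiability has been studied for linear fractional circuit models [2], and uniqueness of orders and coefficients is known for linear multi-term diffusion [3]. Zhang et al. [4] obtain error bounds for linear discrete-time fractional systems from one fully observed trajectory. Nonlinear fractional systems can be learned from several designed experiments [5]. The order of a Caputo SIR model is determined by the leading exponent of its output [6]. For fully observed systems, uniqueness from one trajectory has been linked to chaos [7] and to independence of a known dictionary [8]; the latter paper lists partial observation as open. The classical realization theorems of Kalman [9] and Sussmann [10] allow hidden states, but they use the response to all inputs, and the nonlinear one gives uniqueness only up to a diffeomorphism.

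To our knowledge, none of this work determines the unknown equations of a nonlinear fractional system with hidden states from one output record. We prove such a theorem. It settles the uniqueness part of the problem posed in [1] for almost all orders, with a single observed coordinate in place of the whole state. No simulations are used.

Section 2 describes the inversion problem. Section 3 gives the general model and the main theorems. Section 4 contains the proofs, the sampled version, and examples. Section 5 concludes.

## 2. Output-error inversion for fractional order systems

A system $\Sigma=(q,f,h,x_0)$ of dimension $n$ is

$$
\mathcal D^{q_i}x_i=f_i(x)\quad(1\le i\le n),\qquad x(0)=x_0,\qquad y=h(x)\in\mathbb R^m. \tag{1}
$$

Here $q_i>0$, and $f,h$ are real analytic on an open set containing the trajectory. The main case is $m=1$, while [1] has $h(x)=x$. The Caputo equation is understood in the integral form

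$$
x_i=x_{0i}+I^{q_i}f_i(x),\qquad I^\beta u(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}u(\tau)\,d\tau .
$$

For $q_i>1$ this sets the higher initial derivatives to zero. The system is *commensurate* if all its orders are equal.

A candidate $\tilde\Sigma$, of dimension $\tilde n$ and also started at time $0$, is judged as in [1] by

$$
F=\sum_j\|\tilde y(t_j)-y(t_j)\|_2 . \tag{2}
$$

Some ambiguity is unavoidable. We call $\tilde\Sigma$ *equivalent* to $\Sigma$ if there is an invertible matrix $B$, with $B_{ji}=0$ unless $\tilde q_j=q_i$, such that

$$
\tilde f(\tilde x_0+B\xi)=Bf(x_0+\xi),\qquad \tilde h(\tilde x_0+B\xi)=h(x_0+\xi)
$$

for small $\xi$. Equivalent systems have the same output. If the $q_i$ are distinct, $B$ only permutes and scales the states.

The following regularity facts are standard in the single-order case [11].

**Lemma 1.** *(a) Near $t=0$ we have $x(t)=x_0+X(t^{q_1},\dots,t^{q_n})$, where $X$ is a convergent power series with*
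$$X_i(s)=s_i\big(f_i(x_0)/\Gamma(1+q_i)+O(|s|)\big).$$
*(b) For $t>0$, $x(t)$ is jointly analytic in $t$, in $q$, and in any parameters on which $f$ and $x_0$ depend analytically.*

*Proof.* The function $\eta(\tau)=x(t\tau)$, $\tau\in[0,1]$, solves $\eta_i=x_{0i}+s_iI^{q_i}f_i(\eta)$ with $s_i=t^{q_i}$. This equation in $C([0,1];\mathbb R^n)$ is analytic in $\eta$, $s$, $q$ and the parameters. Its derivative in $\eta$ is the identity minus a Volterra operator, hence invertible. Apply the analytic implicit function theorem at $s=0$ for (a), and at $s_i=t^{q_i}$ for (b). Then evaluate at $\tau=1$. ∎

Consequently, two outputs that agree on an open time interval have the same expansion at $t=0$.

## 3. General mathematical model for inversion with unknown equations

We first specify the equations that are allowed.

**Definition 1.** A system is of *finite type* if the Taylor coefficients of $f$ and $h$ at $x_0$ lie in a field of finite transcendence degree over $\mathbb Q$.

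This includes all polynomial and rational systems, with arbitrary real coefficients. It also includes every finite expression in exponentials, logarithms, trigonometric functions and real powers, each used at a point where it is analytic. No dictionary or degree bound is fixed.

**Definition 2.** Let $E(q)$ be the $\mathbb Q$-span of the orders. We call $q$ *generic* if the numbers $\Gamma(1+\lambda)$, for $\lambda\in E(q)$ and $\lambda>0$, are algebraically independent over $\mathbb Q$.

By Lemma 2 below, all but countably many common orders are generic. Likewise, almost every $q\in(0,\infty)^n$ is generic and has rationally independent components. These exceptional sets do not depend on the system.

**Definition 3.** A system is *full* if no combination $p\cdot x(t)$ with $p\ne0$ is a finite sum of powers $c\,t^\lambda$, $\lambda\ge0$. It is *reduced* if no subspace $S\neq0$ satisfies $Dh(\xi)S=0$ and $Df(\xi)S\subset S$ for all $\xi$ near $x_0$.

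Suppose that the solution is bounded on $[0,\infty)$, as it is on a chaotic attractor. By Lemma 1(b), such a finite sum must then be constant. So a bounded solution is full exactly when it lies in no affine hyperplane.

Put $J=Df(x_0)$ and $C=Dh(x_0)$. Draw an edge $j\to i$ when $J_{ij}\ne0$, and an edge from $j$ to the output when $Ce_j\neq0$.

**Theorem 1 (commensurate systems).** *Let $\Sigma$ be a full, reduced system of finite type with a generic common order, and let $Cf(x_0)\ne0$. Let $\tilde\Sigma$ be any commensurate system of finite type, of any order, with the same output on some open interval. Then $\tilde n\ge n$. If $\tilde n=n$, then $\tilde\Sigma$ is equivalent to $\Sigma$.*

**Theorem 2 (non-commensurate systems).** *Let $\Sigma$ be a full system of finite type whose order vector is generic and has rationally independent components. Assume that*

- *(a) $f_i(x_0)\neq0$ for all $i$, and no component of $f$ is a constant multiple of another;*
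- *(b) every state has a directed path to the output;*
- *(c) no vector $v\ne0$ satisfies both $\partial_vh\equiv0$ and $\partial_vDf\equiv0$.*

*Let $\tilde\Sigma$ be any system of finite type, with arbitrary positive orders, that has the same output on some open interval. Then $\tilde n\ge n$. If $\tilde n=n$, then $\tilde\Sigma$ is equivalent to $\Sigma$.*

Condition (c) says that every direction is either seen by the sensor or enters $f$ nonlinearly. In both theorems the candidate need not be full, reduced or generic.

For polynomial systems the exceptional set becomes finite.

**Theorem 3 (finitely many exceptional orders).** *Given $n_0,m,d$, there are a finite set $\mathcal E\subset(0,1]$ and an integer $L$ with the following property. Let $\Sigma,\tilde\Sigma$ be polynomial systems of degree at most $d$, with $\tilde n\le n\le n_0$ and the same common order $q\in(0,1]\setminus\mathcal E$. Suppose that $\Sigma$ is full and reduced, and that the output expansions agree through the term $t^{Lq}$. Then the systems are equivalent.*

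Equality of the two orders is automatic when the outputs agree and both systems satisfy $Cf(x_0)\ne0$. The order is then the first positive exponent of the output, as in [6].

## 4. An inversion mechanism based on the independence of Gamma values

### 4.1. The main concept

Each coefficient of the solution contains a Gamma value that has not occurred before. A nonlinear relation would express this value through earlier ones, which is impossible at generic orders. The use of transcendence degree to constrain Taylor coefficients goes back to Ritt and Gourin [12]. Part (a) of the next lemma is an instance of the usual independence criterion for first-order difference equations; see [13].

**Lemma 2.** *(a) The functions $\Gamma(1+kz)$, $k\geq1$, are algebraically independent over $\mathbb C(z)$.*

*(b) Almost every $q\in(0,\infty)^n$ is generic. For $n=1$ the exceptions are countable.*

*Proof.* (a) A monomial $M_a=\prod_k\Gamma(1+kz)^{a_k}$ satisfies $M_a(z+1)=r_a(z)M_a(z)$, where
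$$r_a=\prod_k\big((kz+1)\cdots(kz+k)\big)^{a_k}.$$
Suppose there is a relation $\sum c_aM_a=0$ over $\mathbb C(z)$. Choose one with the fewest terms, normalized by $c_b=1$. Shift $z$ by $1$, divide by $r_b$, and subtract. Minimality gives $r_a/r_b=c_a(z)/c_a(z+1)$ for every other term $a$.

The orders of the right side sum to zero over each class modulo $\mathbb Z$. Let $k$ be the largest index with $a_k\ne b_k$. The orders of the left side sum to $a_k-b_k\neq 0$ over $-1/k+\mathbb Z$. This is a contradiction.

(b) Discard the null set of rationally dependent $q$. At any other $q$, a relation has the form
$$\Phi\big(\Gamma(1+\ell_1(q)),\dots,\Gamma(1+\ell_k(q))\big)=0,$$
where $\Phi\neq0$ is a rational polynomial and the $\ell_j$ are distinct rational linear forms, positive at $q$. The left side is analytic on the convex cone where all $\ell_j>0$. This cone contains a point where the $\ell_j$ are distinct positive integers. By (a), the function does not vanish identically on the ray through that point. Its zero set is therefore null, and countable if $n=1$. There are only countably many relations. ∎

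From now on we translate initial points to $0$. Fix a generic $q$ and a monoid $\Lambda$ generated by finitely many positive elements of $E(q)$. Only finitely many elements of $\Lambda$ lie below any bound. We use formal series $u=\sum_{\lambda\in\Lambda}u_\lambda t^\lambda$, also writing $[u]_\lambda$ for $u_\lambda$. A series is *finite* if it has finitely many nonzero terms. With $\gamma_\lambda=\Gamma(1+\lambda)$,

$$
I^\beta t^\lambda=\frac{\gamma_\lambda}{\gamma_{\lambda+\beta}}\,t^{\lambda+\beta}. \tag{3}
$$

Let $K$ be a field of finite transcendence degree containing the Taylor coefficients in use. We enlarge it by finitely many numbers when needed. Put
$$K_\lambda=K(\gamma_\mu:\ \mu\in\Lambda,\ \mu<\lambda).$$
Let $z$ solve a finite type system $z_i=I^{\alpha_i}g_i(z)$ with positive orders $\alpha_i\in\Lambda$.

**Lemma 3.** *(a) If $c_\lambda\in K_\lambda$ and $\gamma_\lambda c_\lambda\in K_\lambda$ for all large $\lambda$, then $c_\lambda=0$ for all large $\lambda$.*

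*(b) The entries of $\gamma_\lambda z_\lambda$ lie in $K_\lambda$.*

*(c) If $\psi$ is a power series over $K$ without constant or linear terms, then $[\psi(z)]_\lambda\in K_\lambda$.*

*Proof.* Adjoin the $\gamma_\lambda$, $\lambda>0$, to $K$ in increasing order of $\lambda$. After $k$ steps the transcendence degree over $\mathbb Q$ is at least $k$. So at most $\operatorname{trdeg}K$ steps are algebraic. Thus $\gamma_\lambda\notin K_\lambda$ for large $\lambda$, which gives (a).

By (3), $\gamma_\lambda[z_i]_\lambda=\gamma_{\lambda-\alpha_i}[g_i(z)]_{\lambda-\alpha_i}$, read as zero if $\lambda-\alpha_i\notin\Lambda$. The right side involves only earlier coefficients, so (b) follows by induction. Finally, $[\psi(z)]_\lambda$ involves only $z_\mu$ with $\mu<\lambda$, which gives (c). ∎

The spaces $\operatorname{span}\{z_\lambda:\lambda>\lambda_0\}$ decrease with $\lambda_0$ and stabilize. Call their limit the *tail space* $W(z)$. Then $p\cdot z$ is finite exactly when $p$ annihilates $W(z)$. In particular, the system is full exactly when $W(z)$ is the whole space.

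The next lemma shows that every relation along the solution comes from these linear ones.

**Lemma 4.** *Let $P(t,\xi)$ be a formal series in the powers $t^\lambda$ and in $\xi$, with coefficients in $K$. If $P(t,z(t))=0$, then*
$$P(t,z(t)+w)=0$$
*identically in $t$ and in $w\in W(z)$.*

*Proof.* Choose linear coordinates in which $W(z)$ is the second factor. Then $z=(U,V)$, where $U$ is finite and every tail of $V$ spans the second factor. Enlarge $K$ by the coordinate change and the coefficients of $U$. Put $Q(t,v)=P(t,U(t),v)$.

Suppose that $\nabla_vQ(t,V)\ne0$. Write its leading term as $p\,t^\nu$, and adjoin the entries of $p$ to $K$. For $\lambda>\nu$, let $V_{<\lambda}$ be the part of $V$ with exponents below $\lambda$. Taylor's formula gives

$$
0=Q(t,V_{<\lambda})+\nabla_vQ(t,V_{<\lambda})\cdot(V-V_{<\lambda})+O(t^{2\lambda}).
$$

The gradient here still has leading term $p\,t^\nu$. Since $\lambda+\nu<2\lambda$, the coefficient of $t^{\lambda+\nu}$ gives

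$$
p\cdot V_\lambda=-[Q(t,V_{<\lambda})]_{\lambda+\nu}\in K_\lambda .
$$

By Lemma 3(b), also $\gamma_\lambda\,p\cdot V_\lambda\in K_\lambda$. Lemma 3(a) now gives $p\cdot V_\lambda=0$ for all large $\lambda$. This contradicts the spanning property.

Hence every first derivative of $P$ along $W(z)$ vanishes at $z(t)$. Apply the same argument to these derivatives, and continue. All derivatives along $W(z)$ vanish, and Taylor's formula finishes the proof. ∎

Taking $P=\varphi(\xi)-\varphi(z(t))$ gives, for a power series $\varphi$ over $K$,

$$
\varphi(z)\text{ finite}\quad\Longrightarrow\quad\varphi(z+w)=\varphi(z)\quad(w\in W(z)). \tag{4}
$$

Two further lemmas separate fractional integrals of different orders and remove time-dependent shifts.

**Lemma 5.** *Let $\psi_\beta$, $\beta\in\Lambda$, be power series over $K$ without constant or linear terms. Suppose that*
$$
\sum_\beta I^\beta\psi_\beta(z)=\sum_\beta b_\beta\,t^\beta/\gamma_\beta,\qquad b_\beta\in K,
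$$
*where $I^0$ is the identity. Then every $\psi_\beta(z)$ is finite.*

*Proof.* Use induction on $\beta$. Move the earlier terms, which are finite, to the right and enlarge $K$. The right side keeps its form. Compare coefficients of $t^{\lambda+\beta}$ and multiply by $\gamma_{\lambda+\beta}$:

$$
\gamma_\lambda[\psi_\beta(z)]_\lambda=b_{\lambda+\beta}-\sum_{\mu>\beta}\gamma_{\lambda+\beta-\mu}[\psi_\mu(z)]_{\lambda+\beta-\mu}.
$$

The sum is over those $\mu$ with $\lambda+\beta-\mu\in\Lambda$. Each such index is smaller than $\lambda$, so the right side lies in $K_\lambda$. Apply Lemma 3(c) and (a). ∎

**Lemma 6.** *If $u(0)=0$ and $\varphi(\xi+u(t))=\varphi(\xi)$ identically, then $\partial_{u_\lambda}\varphi\equiv0$ for all $\lambda$.*

*Proof.* Use induction on $\lambda$. Translation along the earlier coefficients leaves $\varphi$ unchanged, so they may be deleted from $u$. The coefficient of $t^\lambda$ in the identity is then $\partial_{u_\lambda}\varphi=0$. ∎

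### 4.2. Recovery of the orders and the equations

Both main proofs begin in the same way. Suppose that $\Sigma$ is full, that the outputs agree, and that the orders of $\tilde\Sigma$ lie in $E(q)$. Let $\Lambda$ be generated by all the orders. Regard $z=(x,\tilde x)$ as the solution of one system, and put

$$
W=W(z),\qquad \mathcal N=\{v:(v,0)\in W\}.
$$

By fullness, $W$ projects onto the first factor. By (4),

$$
h(x+w_1)=\tilde h(\tilde x+w_2)\qquad((w_1,w_2)\in W). \tag{5}
$$

Setting $t=0$ shows that $\partial_vh\equiv0$ for $v\in\mathcal N$.

Suppose we have shown that $\mathcal N=0$. Then $W$ injects into the second factor, so $\tilde n\ge n$. If $\tilde n=n$, then $W$ is the graph of an invertible matrix $B$, and

$$
\tilde x=B(x+u),\qquad u\text{ finite},\quad u(0)=0. \tag{6}
$$

Substituting $w_1=\xi-x$ in (5) gives $h(\xi)=\tilde h(B(\xi+u))$. Comparing with $t=0$, we obtain

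$$
\tilde h\circ B=h,\qquad h(\xi+u)=h(\xi). \tag{7}
$$

**Proposition 1.** *Let $\Sigma$ and $\tilde\Sigma$ be of finite type, with the same generic common order and the same output. If $\Sigma$ is full and reduced, then $\tilde n\ge n$, and equality implies equivalence.*

*Proof.* Let $g=(f,\tilde f)$, and let $\ell$ annihilate $W$. Then $\ell\cdot z$ is finite, and so is $\ell\cdot g(z)=\mathcal D^q(\ell\cdot z)$. By (4),

$$
\ell\cdot g(z+w)=\ell\cdot g(z)\qquad(w\in W). \tag{8}
$$

At $t=0$ this says $g(w)-g(0)\in W$, so $Dg(w)W\subset W$. Apply this to vectors $(v,0)$. Since $W$ projects onto the first factor, $Df(\xi)\mathcal N\subset\mathcal N$ for all small $\xi$. As $\Sigma$ is reduced, $\mathcal N=0$.

Let $\tilde n=n$, and change the coordinates of $\tilde\Sigma$ so that $B$ is the identity. Then (8) becomes
$$\tilde f(\xi+u)-f(\xi)=e(t),\qquad e=\mathcal D^qu.$$
At $t=0$ we get $\tilde f=f+e(0)$. Hence $f(\xi+u)-f(\xi)=e(t)-e(0)$, and so $Df(\xi+u)=Df(\xi)$.

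Let $S$ be the span of the coefficients of $u$. By (7) and Lemma 6, every $v\in S$ satisfies $\partial_vh\equiv0$ and $\partial_vDf\equiv0$. The second identity means $Df(\xi)v=Jv$. Therefore $Ju=e(t)-e(0)$. The coefficients on the right lie in $S$, so $Df(\xi)S=JS\subset S$. Thus $S=0$, and $u=0$, $e=0$, $\tilde f=f$. ∎

*Proof of Theorem 1.* Since $Cf(x_0)\ne0$, the power $t^q$ occurs in $y$. Hence $q=k\tilde q$ for an integer $k\ge1$, and $\tilde q$ is generic. Rewrite $\Sigma$ as a chain of order $\tilde q$ and dimension $kn$:

$$
\mathcal D^{\tilde q}x^{(j)}=x^{(j+1)}\quad(0\le j\le k-2),\qquad \mathcal D^{\tilde q}x^{(k-1)}=f(x^{(0)}). \tag{9}
$$

Here $x^{(0)}=x$, and $x^{(j)}=I^{(k-j)\tilde q}f(x)$ for $j\ge1$.

The blocks have exponents in different classes modulo $q$, and each block is full. So the chain is full.

Its Jacobian sends $(v_0,\dots,v_{k-1})$ to $(v_1,\dots,v_{k-1},Df(\xi)v_0)$. Consider a subspace as in Definition 3. Applying $k$ Jacobians shows that its zeroth components form such a subspace for $\Sigma$, so they vanish. Applying $j$ Jacobians then shows that its $j$-th components vanish. So the chain is reduced.

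Proposition 1 gives $\tilde n\ge kn$. If $\tilde n=n$, then $k=1$ and the systems are equivalent. ∎

*Proof of Theorem 2.* In Steps 1–3 we assume that the orders of $\tilde\Sigma$ lie in $E(q)$. Step 4 removes this assumption. Write $\Lambda_0$ for the monoid generated by $q_1,\dots,q_n$.

**Step 1: expansion of the output.** Write $f=f(0)+J\xi+R(\xi)$ and $h=h(0)+C\xi+\rho_0(\xi)$. Iterating the linear part of the integral equation gives

$$
y-h(0)=\sum_{\beta\ge0}I^\beta\rho_\beta(x)+\sum_{\beta>0}G_\beta f(0)\,\frac{t^\beta}{\gamma_\beta},\qquad \rho_\beta=G_\beta R\quad(\beta>0). \tag{10}
$$

Column $j$ of $G_\beta$ is the sum of the vectors
$$Ce_{i_1}J_{i_1i_2}\cdots J_{i_{l-1}i_l}$$
over all sequences with $i_l=j$ and $q_{i_1}+\dots+q_{i_l}=\beta$.

Fix $j$ and a shortest path $j=i_l\to\dots\to i_1\to$ output. Let $\beta$ be the sum of the orders along it. By rational independence, only permutations of this sequence contribute to $G_\beta$. In a nonzero term the $k$-th index has distance at most $k$ from the output, which forces the original ordering. So $G_\beta$ has exactly one nonzero column, the $j$-th. Consequently

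$$
\bigcap_\beta\ker G_\beta=0. \tag{11}
$$

**Step 2: the states are linearly related.** Subtract the expansion (10) for $\tilde\Sigma$ from that for $\Sigma$. By Lemma 5, each $\rho_\beta(x)-\tilde\rho_\beta(\tilde x)$ is finite. By (4),

$$
\rho_\beta(x+w_1)-\tilde\rho_\beta(\tilde x+w_2)\quad\text{is independent of }(w_1,w_2)\in W. \tag{12}
$$

Set $t=0$ and take $v\in\mathcal N$. Then $G_\beta\,\partial_vR\equiv0$ for all $\beta$. By (11), $\partial_vR\equiv0$, and hence $\partial_vDf\equiv0$. Condition (c) gives $\mathcal N=0$, so $\tilde n\ge n$.

Let $\tilde n=n$, so that (6) and (7) hold. By (12), $\rho_\beta(\xi)-\tilde\rho_\beta(B(\xi+u))$ is independent of $\xi$. At $t=0$ this gives $\tilde\rho_\beta\circ B=\rho_\beta$. Therefore $D\rho_\beta(\xi+u)=D\rho_\beta(\xi)$, and (11) yields $Df(\xi+u)=Df(\xi)$. By (7), Lemma 6 and (c), we have $u=0$. Thus $\tilde x=Bx$.

**Step 3: the orders agree.** The exponents of $x_i$ lie in $q_i+\Lambda_0$, and $t^{q_i}$ occurs by (a). By rational independence, $t^{q_i}$ occurs in no other state. The exponents of $\tilde x_j=I^{\tilde q_j}\tilde f_j(Bx)$ lie in $\tilde q_j+\Lambda_0$. Hence

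$$B_{ji}\ne0\quad\Longrightarrow\quad q_i-\tilde q_j\in\Lambda_0.$$

Suppose this holds for two indices $i\neq l$. Write $\tilde q_j=q_i-k\cdot q=q_l-k'\cdot q$ with nonnegative integer vectors $k,k'$. Rational independence gives $k_i\ge1$, so $\tilde q_j\le0$, which is impossible. Thus each row of $B$ has exactly one nonzero entry $B_{ji}$.

For this entry put $\mu=q_i-\tilde q_j\in\Lambda_0$ and $\varphi(\xi)=\tilde f_j(B\xi)/B_{ji}$. Since $I^{\tilde q_j}$ is injective,
$$\varphi(x)=I^\mu f_i(x).$$

Suppose $\mu>0$. Then $\varphi(0)=0$. Let $\psi$ be the nonlinear part of $\varphi$, so that $\psi(x)=I^\mu f_i(x)-D\varphi(0)x$. By (3) and Lemma 3(b), $\gamma_\lambda[\psi(x)]_\lambda\in K_\lambda$. By Lemma 3(c) and (a), $\psi(x)$ is finite. Then (4) and fullness give $\psi=0$.

So $\varphi(x)=\sum_lc_lx_l$, and this is nonzero because $f_i(0)\neq0$. If $c_l\ne0$, then $q_l\in\mu+\Lambda_0$, which forces $\mu=q_l$. Hence exactly one $c_l$ is nonzero, and $l\ne i$ because $\mu<q_i$. Cancelling $I^{q_l}$ gives $f_i(x)=c_lf_l(x)$. By (4) and fullness, $f_i=c_lf_l$ identically, contrary to (a).

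Therefore $\mu=0$. Then $\varphi(x)=f_i(x)$, and so $\varphi=f_i$ by (4). Together with (7), this proves equivalence.

**Step 4: arbitrary candidate orders.** We claim that the exponents of $y$ span $E(q)$ over $\mathbb Q$. Otherwise there is a nonzero $a\in\mathbb Q^n$ such that $a\cdot k=0$ for every monomial $s^k$ of $h(X(s))$. Put $\Delta=\operatorname{diag}(2^{a_i})$.

By (3), the system with orders $q$, field $\Delta f$ and output function $h$ has solution $X(\Delta s)$. Its output is therefore $y$. By Steps 1–3, it is equivalent to $\Sigma$ through a diagonal matrix $B$ with $X(\Delta s)=BX(s)$. The linear terms give $B=\Delta$. Equivalence then says $f(\Delta\xi)=f(\xi)$ and $h(\Delta\xi)=h(\xi)$, so $J\Delta=J$ and $C\Delta=C$. By (b), for each $j$ the $j$-th column of $J$ or of $C$ is nonzero. Hence $a=0$, a contradiction.

Now let $\tilde n\le n$. The exponents of $y$ lie in $E(\tilde q)$, so $E(q)\subset E(\tilde q)$. The first space has dimension $n$ and the second has dimension at most $\tilde n$. Hence they are equal, $\tilde n=n$, and Steps 1–3 apply. ∎

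*Proof of Theorem 3.* It suffices to fix $n$ and $\tilde n\le n$. Put $s=t^q$. Replace the numbers $\Gamma(1+kq)$, $k\ge1$, by nonzero complex numbers $\gamma_k$, with $\gamma_0=1$ and $\mathcal Ds^k=(\gamma_k/\gamma_{k-1})s^{k-1}$. The proof of Proposition 1 is formal. It holds for complex coefficients whenever the $\gamma_k$ are algebraically independent. Fix such a sequence.

In the complex affine space of coefficients of $(f,h,\tilde f,\tilde h)$, consider these constructible sets:

- $\mathcal V_L$: the outputs agree through $s^L$.
- $\mathcal A$: the systems are equivalent.
- $\mathcal B$: the first system is not reduced.
- $\mathcal C_l$: there are a matrix $\pi\ne0$ and a polynomial curve $U(s)$ of degree at most $l$, with $U(0)=0$, such that $\pi f(U(s)+w)=\pi\mathcal DU(s)$ for all $w\in\ker\pi$.

If the first system is not full, it lies in some $\mathcal C_l$. Indeed, choose $\pi$ with kernel $W(x)$, let $U$ be a long truncation of $x$, and apply (4) to $\pi f$.

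Conversely, for *any* nonzero values of the $\gamma_k$, membership in $\mathcal C_l$ implies that the system is not full. If $\pi x\equiv\pi U \pmod{s^k}$, the defining identity gives $\pi f(x)\equiv\pi\mathcal DU\pmod{s^k}$. Hence $\pi x\equiv\pi U\pmod{s^{k+1}}$, and by induction $\pi x=\pi U$.

By Hilbert's basis theorem, the decreasing sets $\mathcal V_L$ stabilize. For large $L$, Proposition 1 therefore gives $\mathcal V_L\subset\mathcal A\cup\mathcal B\cup\bigcup_l\mathcal C_l$. Over $\mathbb C$, a countable constructible cover of a constructible set has a finite subcover [14]. The $\mathcal C_l$ increase, so for some $l$,

$$
\mathcal V_L\subset\mathcal A\cup\mathcal B\cup\mathcal C_l. \tag{13}
$$

Statement (13) involves only finitely many numbers $\gamma_1,\dots,\gamma_M$. By quantifier elimination [14], it holds on a constructible set of such vectors defined over $\mathbb Q$. This set contains a point with algebraically independent coordinates. It therefore contains the complement of a hypersurface $\Phi=0$.

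The function $\Phi(\Gamma(1+q),\dots,\Gamma(1+Mq))$ is analytic near $[0,1]$, and is not identically zero by Lemma 2(a). Let $\mathcal E$ be its finite set of zeros in $(0,1]$. For $q\notin\mathcal E$, statement (13) holds with the actual Gamma values.

A real full system lies outside $\mathcal C_l$. A real reduced system lies outside $\mathcal B$, because the largest subspace in Definition 3 is the common kernel of the real matrices $Dh(\xi_0)Df(\xi_1)\cdots Df(\xi_k)$, $k\ge0$. So the pair lies in $\mathcal A$. The matrix $B$ is real, since $\tilde x=Bx$ and the coefficients of $x$ span $\mathbb R^n$. ∎

### 4.3. Inversion from finitely many samples

Let $\Sigma_\omega$ be a family of $n$-dimensional systems of finite type, depending analytically on $\omega$ in an open set $\Omega\subset\mathbb R^N$. The parameter may include orders, coefficients and initial values. Assume that all solutions exist on $[0,T]$. Let the true system $\Sigma_{\omega^*}$ satisfy Theorem 2, or let the family be commensurate and $\Sigma_{\omega^*}$ satisfy Theorem 1. Let $\mathcal Z$ be the set of parameters giving systems equivalent to it.

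**Corollary 1.** *For almost every choice of $N+1$ times in any subinterval of $(0,T)$, the zero set of the objective (2) is exactly $\mathcal Z$. For such times and each compact $\Omega_0\subset\Omega$, there are $c,\kappa>0$ such that*
$$\operatorname{dist}(\omega,\mathcal Z)\le c\,F(\omega)^\kappa\qquad(\omega\in\Omega_0).$$

*Proof.* We use a dimension count of the kind introduced by Sontag [15]. Put $e(\omega,t)=\|y_\omega(t)-y_{\omega^*}(t)\|_2^2$. If $\omega\notin\mathcal Z$, the theorems and Lemma 1 show that every zero of $e(\omega,\cdot)$ has finite order. So if $F(\omega)=0$, there are integers $k_j\ge0$ with

$$
\partial_t^{k_j}e(\omega,t_j)=0\ne\partial_t^{k_j+1}e(\omega,t_j)\qquad(1\le j\le N+1).
$$

For fixed $(k_j)$, these conditions locally determine all the $t_j$ as smooth functions of $\omega$. The resulting time vectors form a null set in $\mathbb R^{N+1}$, and there are countably many choices of $(k_j)$. The estimate is Łojasiewicz's inequality [16] for the analytic function $\sum_je(\omega,t_j)$, which is comparable to $F^2$. ∎

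Suppose that $\omega^*\in\Omega_0$ and that the norms of the measurement errors sum to at most $\delta$. Any point that minimizes the measured objective over $\Omega_0$ to within $\varepsilon$ has $F\le2\delta+\varepsilon$. It therefore lies within $c(2\delta+\varepsilon)^\kappa$ of $\mathcal Z$. This guarantee applies to any optimizer that reaches that accuracy, including the differential evolution of [1].

### 4.4. Non-commensurate and hyper fractional order chaotic systems

**Example 1 (Lorenz, Chen and Lü systems).** These belong to the family

$$
f=\big(a(x_2-x_1),\ \ rx_1+cx_2-x_1x_3,\ \ x_1x_2-bx_3\big),\qquad ab\ne0. \tag{14}
$$

Assume that $x_{01}x_{02}\ne0$ and that all $f_i(x_0)\neq0$. The Chen and Lü initial points of [1] satisfy this. We show that Theorem 2 applies for almost every $q$, with any one coordinate as output.

Condition (a) is clear. The graph contains the cycle $1\to3\to2\to1$, which gives (b). The terms $x_1x_2$ and $x_1x_3$ give (c).

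For fullness, put $\bar x=x-x_0$ and suppose that $p\cdot\bar x$ is finite with $p\ne0$. Apply (10) and (11) to this output. Lemma 5 shows that $\bar x_1\bar x_2$ and $\bar x_1\bar x_3$ are finite. By (4), every $w$ in the tail space satisfies
$$w_1\bar x_2+w_2\bar x_1=0,\qquad w_1\bar x_3+w_3\bar x_1=0.$$
The $\bar x_i$ have distinct leading exponents, so $w=0$. Hence the whole solution is finite.

Write $\deg$ for the largest exponent, which a Caputo derivative lowers. We have $\deg x_1>0$ and $x_2\ne0$. The third equation gives $\deg x_3=\deg x_1+\deg x_2$. Then $x_1x_3$ has larger degree than every other term of the second equation, which is impossible. So the system is full.

Thus one coordinate identifies the system among all three-dimensional systems of finite type. Within the family (14), the signal $x_1$ determines $a,b,c,r,q_1,q_2,q_3,x_{02},x_{03}$ exactly. Indeed, an equivalence preserving $x_1$ fixes $x_2$ by the first equation, the scale of $x_3$ by the second, and the shift of $x_3$ by the third.

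**Example 2 (Rössler, financial and four-wing systems).** Take the equations, coefficients and initial points of [1]. Table 1 gives the data needed for (a)–(c). The states have distinct leading exponents, so the trajectory lies in no hyperplane. For almost every $q$, Theorem 2 therefore applies whenever the solution is bounded.

*Table 1. Conditions of Theorem 2.*

| System in [1] | Output | $f(x_0)$ | Paths | Quadratic terms |
|---|---|---|---|---|
| Rössler, Eq. (19) | $x_2$ | $(-1.6,\,1.25,\,-0.75)$ | $3\to1\to2$ | $x_1x_3$ |
| Financial, Eq. (17) | $x_3$ | $(-3,\,-2.9,\,-3)$ | $2\to1\to3$ | $x_1x_2,\ x_1^2$ |
| Four-wing, Eq. (26) | $x_1$ | $(15,\,83,\,-148,\,2)$ | $2,3,4\to1$ | $x_2x_3,\ x_1x_3,\ x_1(x_2+x_4)$ |

**Example 3 (hyper Lorenz and hyper Chen systems).** With a generic common order and output $x_1$, consider

$$
f=\big(a(x_2-x_1)+x_4,\ \ rx_1+cx_2-x_1x_3,\ \ x_1x_2-bx_3,\ \ \epsilon x_2x_3+dx_4\big),
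$$

where $\epsilon=\pm1$ and $abdr(c+r)\ne0$.

Let $S$ be invariant under all Jacobians of $f$. Together with $v$, it contains
$$(0,-v_3,v_2,0)\quad\text{and}\quad(0,-v_1,0,\epsilon v_2).$$
If some $v\in S$ has $v_1\ne0$, applying these two maps to the second vector gives $e_3,e_4\in S$. Then $e_2,e_1\in S$ as well. If instead $v_1=0$ on $S$, the first row of the Jacobian gives $av_2+v_4=0$ on $S$. The second displayed vector then forces $v_2=v_4=0$, and the first forces $v_3=0$. So $S$ is $0$ or $\mathbb R^4$, and the system is reduced.

Suppose the trajectory lies in no hyperplane. As in (8), its tail space is invariant under $Df(x(t))$. Since $Df$ is affine, the tail space is invariant under all Jacobians. It is nonzero by the degree argument of Example 1, so the system is full.

Finally, the determinant of the first four coefficient vectors of $x-x_0$ is a polynomial in $x_0$. Let $A$ be the linear part of $f$. At $x_0=e_4$, the first three vectors are nonzero multiples of $Ae_4,A^2e_4,A^3e_4$. They span $\{v_3=0\}$ because $adr(c+r)\neq0$, and the fourth vector has nonzero third entry. So the determinant is not identically zero. Theorem 1 thus applies to all initial points outside an algebraic hypersurface.

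### 4.5. The role of the hypotheses

**Fullness and reducedness.** If a commensurate system is not reduced, pass to the quotient by $S$. If its trajectory lies in a hyperplane, restrict and project $f$ to that hyperplane. Either operation gives a smaller system with the same output near $t=0$. For bounded solutions, these two hypotheses of Theorem 1 are therefore necessary as well as sufficient.

**Exceptional orders exist.** The systems $\dot x=x$, $y=x^2$ and $\dot x=2x$, $y=x$, both with $x(0)=1$, have output $e^{2t}$. Their chains (9) of order $1/k$ are full and reduced, of dimension $k$. They are inequivalent, since one output function is quadratic and the other is linear. So for $d\ge2$, the set $\mathcal E$ contains $1,\frac12,\dots,\frac1{n_0}$.

**Finite type cannot be weakened to analyticity.** In Theorem 2 let $n\ge2$ and $y=x_1$. For $k\geq1$ put $\tilde X=X+s_1^ks_2\,e_2$. By Lemma 1 and (a), this is a local analytic diffeomorphism. Define
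$$
\tilde f=\Big(f\circ X+\frac{\Gamma(1+kq_1+q_2)}{\Gamma(1+kq_1)}\,s_1^k\,e_2\Big)\circ\tilde X^{-1}.
$$
This analytic system has solution $\tilde X(t^{q_1},\dots,t^{q_n})$, and hence the same output near $t=0$. It is not equivalent to $\Sigma$, because $\tilde X$ and $X$ have the same linear part but are unequal.

**Condition (c) cannot be omitted.** Take $x_0=0$, $y=x_1+x_2$, and the fields
$$(1-x_1+x_2,\ 1-x_2),\qquad(1-x_1,\ 1+x_1-x_2).$$
Their Jacobians are transposes of each other, so the outputs have the same Laplace transform. The first system satisfies (a) and (b). It is full, since the restriction of $X_i$ to the $s_i$-axis is a non-polynomial Mittag-Leffler series and the other component vanishes there. No diagonal scaling relates the two Jacobians.

## 5. Conclusions

At generic orders, the memory of a Caputo system excludes the nonlinear changes of hidden coordinates that are possible for ordinary differential equations. Under the conditions of Section 3, one scalar record determines the minimal dimension, the orders, the hidden trajectory and the equations, up to equivalence. In an $N$-parameter family, $N+1$ random samples retain this uniqueness. The output-error objective of [1] then has no false zero, even with one observed coordinate.

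The results have limits. We exhibit no explicit generic order and do not compute $\mathcal E$, so a particular value such as $0.96$ is not certified. Rational order vectors, including the nominal ones in [1], are outside Theorem 2. The systems are autonomous, and the starting time of the memory is assumed known. The constants in Corollary 1 are not explicit, and no running time is claimed for global minimization.

Natural next problems are to determine $\mathcal E$ for quadratic systems and to extend Theorem 3 to non-commensurate orders.
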